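\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{url}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\frakp}{\mathfrak{p}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Compact codes and partitions of one]
{The number of compact codes and of partitions of one in a finitely generated group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Compact Huffman codes over $t$ letters are counted by the partitions of $1$
into $n$ powers of $t$. We replace the powers of $t$ by an arbitrary finitely
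generated group of positive real numbers and classify the growth of the counting
function. Assume, as one may, that the parts generate the group. Let $r$ be its
rank and $\tau$ its transcendence degree. The growth is exponential if
$r=\tau+1$, and at least $n^{cn}$ otherwise. A formula $C\rho^n$ with an
exponentially smaller error holds if and only if $r=1$. As an application,
finite maximal codes with $n$ words fall into only exponentially many classes
under commutative equivalence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A problem in coding theory}
The word lengths $l_1,\dots,l_n$ of a compact code over $t$ letters satisfy
Kraft's equality
\begin{equation}\label{eq:kraft}
  t^{-l_1}+\dots+t^{-l_n}=1,
\end{equation}
and every solution belongs to a complete $t$-ary tree. Counting nonequivalent
Huffman codes therefore means counting solutions of \eqref{eq:kraft}.

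Now let the letters have costs $c_1,\dots,c_t>0$, as in Karp \cite{Karp}.
Determine $0<x<1$ by $\sum_j x^{c_j}=1$ and put $p_j=x^{c_j}$. Give each word
the product of the $p_j$ of its letters as its weight. Kraft's equality then
says that the weights of the code words add up to $1$. These weights lie in the
multiplicative group generated by $p_1,\dots,p_t$. Depending on the costs, this
group may be cyclic or not, and may consist of algebraic numbers or not.

\subsection{Partitions of one}
Throughout, $\Gamma$ is a finitely generated multiplicative group of positive
real numbers. Its rank is denoted by $r$, so that $\Gamma\cong\Z^r$. The
transcendence degree of the field $\Q(\Gamma)$ is denoted by $\tau$.

\begin{definition}[Partitions of one]
A \emph{partition} with $n$ parts is a solution of
\begin{equation}\label{eq:main}
 \gamma_1+\dots+\gamma_n=1,\qquad \gamma_1\ge\dots\ge\gamma_n,\quad
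 \gamma_i\in\Gamma.
\end{equation}
It is \emph{trivial} if $n=1$. Let $f(n)=f_\Gamma(n)$ be the number of
partitions with $n$ parts. The group $\Gamma$ is \emph{reduced} if it is
generated by the parts of its partitions.
\end{definition}

Passing to the subgroup generated by all parts does not change $f$. Hence it
suffices to study reduced groups.

\subsection{An example}
Let $0<x<1$, $y=1-x$ and $\Gamma=\langle x,y\rangle$. Every complete binary tree
gives a partition, for instance $x+xy+y^2=1$. There are others, such as
$x^3+xy+xy+xy+y^3=1$. Indeed, as polynomials,
\[
 x^3+3xy+y^3-1=(x+y-1)(1+x+y+x^2-xy+y^2).
\]
For a tree, the second factor would list the inner vertices and so could not
have a negative coefficient. Thus counting trees gives no upper bound for
$f(n)$. We shall see that the values $x=1/2$, $x=1/\pi$ and $x=1/3$ lead to three
different types of growth.

\subsection{The growth of $f(n)$}
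For $\Gamma=\langle t\rangle$ with an integer $t\ge2$, formulas of the type
$f(n)\sim C\rho^n$ go back to Boyd \cite{Boyd}, to Koml\'os, Moser and Nemetz
\cite{KMN}, and to Flajolet and Prodinger \cite{FP}. Here $n\equiv1\pmod{t-1}$.
Elsholtz, Heuberger and Prodinger \cite{EHP} expressed the generating function as
a quotient of two series that converge in the unit disc. From this they obtained
two main terms and an explicit error term. Limit laws and counting algorithms
followed in \cite{HKW} and \cite{EHK}. All this work rests on the levels of a
$t$-ary tree.

Much less is known for other groups. Equation \eqref{eq:main} is a unit equation
without vanishing subsums, so $f(n)$ is finite \cite{ESS}. The theorem of Amoroso
and Viada \cite{AV} gives $f(n)\le\exp(O(n^5\log n))$ for fixed $\Gamma$.

Chen, Elsholtz and Jiang \cite{CEJ} considered the related problem of $n$ distinct
unit fractions whose denominators are composed of finitely many given primes.
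Whenever solutions exist and $n$ is large, they bounded their number between
$c^n$ and $\exp(O(n^2))$. They asked whether the growth is exponential. We settle
the corresponding question for \eqref{eq:main}, where parts may be repeated, for
every group $\Gamma$.

Partitions into non-negative powers of one algebraic number, with no condition on
the number of parts, are studied by Kala and Zindulka \cite{KZ}. For the relation
$p_1+\dots+p_t=1$ between indeterminates, the degree of a solution is known to be
at most linear in the number of terms, see \cite{DKR,LP}. Such degree bounds
yield only $f(n)\le n^{O(n)}$.

\subsection{A note on the method}
Our main tool comes from algebraic dynamics. Lind, Schmidt and Verbitskiy
\cite{LSV} constructed summable homoclinic points for so-called atoral Laurent
polynomials; Lemma~\ref{lemma:inverse} is an elementary form of their
construction. Lind and Schmidt \cite{LS} used these points to show that a
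multiple of such a polynomial with bounded coefficients splits into multiples
along any sufficiently wide gap in its support.

We observe that the existence of a single nontrivial partition forces the
required atorality. We then prove an $\ell^1$ counterpart of the gap theorem,
which needs no bound on the individual coefficients and is strong enough for
counting. The same lemma also drives the superexponential lower bound.

\section{Results}

We write
\[
 F(q)=\sum_{n\ge1}f(n)q^{n-1}.
\]

\begin{theorem}\label{theorem:main}
Let $\Gamma\ne\{1\}$ be reduced. Then $r\ge\tau+1$. There is an integer $d\ge1$
such that $f(n)=0$ unless $n\equiv1\pmod d$. As $n\to\infty$ in this residue
class, the following holds.
\begin{enumerate}
\item[(a)] If $r=1$, then $F$ continues meromorphically to $|q|<1$, and
\begin{equation}\label{eq:pure}
 f(n)=C\rho^n+O(\rho_2^n)
\end{equation}
with constants $C>0$, $\rho>1$ and $0<\rho_2<\rho$.
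\item[(b)] If $r=\tau+1\ge2$, then $f(n)=\rho^{n+o(n)}$ for some $\rho>1$. The
function $F$ has no meromorphic continuation to a neighbourhood of $1/\rho$. In
particular, no formula of the shape \eqref{eq:pure} holds.
\item[(c)] If $r\ge\tau+2$, then $f(n)\ge n^{cn}$ for some $c>0$.
\end{enumerate}
\end{theorem}

Part (a) applies to the powers of every real number that admits a nontrivial
partition. No condition on its conjugates is needed. By collecting the poles of
$F$, one can expand $f(n)$ up to an error $O((1+\varepsilon)^n)$ for every
$\varepsilon>0$. Parts (b) and (c) show that cyclic groups are the only ones with
an expansion of this kind. The period $d$ is identified in
Lemma~\ref{lemma:growth}.

Fix a basis $x_1,\dots,x_r$ of $\Gamma$ and put
$\ell(x_1^{e_1}\cdots x_r^{e_r})=\max_i|e_i|$. The upper bound in
Theorem~\ref{theorem:main} comes with a linear bound for the exponents.

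\begin{theorem}\label{theorem:upper}
Let $r=\tau+1$, where $\Gamma$ need not be reduced. There is a constant $C_0$
such that $f(n)\le C_0^n$, and such that every part $\gamma$ of a partition with
$n$ parts satisfies $\ell(\gamma)\le C_0n$.
\end{theorem}

For two letters the classification reads as follows.

\begin{corollary}\label{cor:two}
Let $0<x<1$ and $\Gamma=\langle x,1-x\rangle$. Then case (a) holds if
$\log x/\log(1-x)$ is rational, case (b) holds if $x$ is transcendental, and case
(c) holds for all other $x$.
\end{corollary}

Two codes are \emph{commutatively equivalent} if one arises from the other by
rearranging the letters within each word. Sch\"utzenberger conjectured that every
finite maximal uniquely decipherable code is equivalent in this sense to a prefix
code. That would have bounded the number of classes by the number of trees. The
conjecture was recently disproved, see De Felice, Gilburg, Perrin and Reutenauer
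\cite{DGPR}. An exponential bound holds nevertheless.

\begin{corollary}\label{cor:codes}
For every $t\ge2$ there is a constant $C_t$ such that the finite maximal codes
with $n$ words over $t$ letters form at most $C_t^n$ classes under commutative
equivalence.
\end{corollary}

We do not determine the subexponential factor in case (b), nor the exact order of
$\log f(n)$ in case (c).

\section{Generating Function}

We work in the group ring $\Z[\Gamma]$, a ring of Laurent polynomials in $r$
variables. Inequalities between its elements are meant coefficientwise.
Multisets are the elements of $\N[\Gamma]$. We write $\|A\|$ for the sum of the
absolute values of the coefficients of $A$, and $A^+$ for its positive part. The
distance of $\gamma,\gamma'\in\Gamma$ is $\ell(\gamma/\gamma')$.

Let $\val\colon\Z[\Gamma]\to\R$ be the ring homomorphism that evaluates a formal
sum, and let $\frakp$ be its kernel. A partition with $n$ parts is an element
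$P\ge0$ with $\val P=1$ and $\|P\|=n$.

The ideal $\frakp$ is prime and $\frakp\cap\Z=0$. Its height is therefore
$r-\tau$. A nontrivial partition $P$ gives $0\ne P-1\in\frakp$, which forces
$r\ge\tau+1$. Since $\Z[\Gamma]$ is a unique factorisation domain, $\frakp$ is
principal when $r=\tau+1$.

For the rest of this section, $\Gamma\ne\{1\}$ is reduced.

\begin{lemma}\label{lemma:embedding}
For every multiset $A$ there are $\delta\in\Gamma$ and a partition $T$ with
$T\ge\delta A$.
\end{lemma}
\begin{proof}
The product of two partitions is a partition. Hence the set of all parts is
closed under multiplication, and every element of $\Gamma$ is a quotient of two
parts. Clearing denominators, we find $\delta_1$ such that, for every
$\alpha\in\supp A$, the element $\delta_1\alpha$ is a part of some partition
$P_\alpha$.

Let $P$ be a partition with $n\ge2$ parts. Then $P^j$ has $n^j$ parts, of which at
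most $(j+1)^n$ are distinct. For large $j$, some part $\delta_2$ occurs at least
$\|A\|$ times. For each member $\alpha$ of the multiset $A$, replace one copy of
$\delta_2$ by $\delta_2P_\alpha$. The result contains $\delta_1\delta_2A$.
\end{proof}

If $\lambda$ is the smallest part of $P$, we put
\[
 P\circ P'=P-\lambda+\lambda P'.
\]
This associative operation is also used in \cite{CEJ}. A nontrivial partition is
\emph{irreducible} if it is not of the form $P\circ P'$ with both factors
nontrivial. Let $\varphi_k$ count the irreducible partitions with $k+1$ parts,
and put $\Phi(q)=\sum_{k\ge1}\varphi_kq^k$.

An index $j$ with $1<j<n$ is called a \emph{cut} of \eqref{eq:main} if
\[
 s_j:=\gamma_j+\dots+\gamma_n\in\Gamma\qquad\text{and}\qquad s_j\le\gamma_{j-1}.
\]

\begin{lemma}\label{lemma:free}
Every partition factors uniquely into irreducible ones, and the factors meet at
its cuts. Consequently,
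\begin{equation}\label{eq:renewal}
 F(q)=\frac1{1-\Phi(q)}\qquad\text{and}\qquad f(n+n'-1)\ge f(n)f(n').
\end{equation}
\end{lemma}
\begin{proof}
Suppose that \eqref{eq:main} equals $P\circ P'$, where $P$ has $j$ parts and both
factors are nontrivial. Then
\[
 P=(\gamma_1,\dots,\gamma_{j-1},s_j),\qquad
 P'=(\gamma_j/s_j,\dots,\gamma_n/s_j),
\]
and $j$ is a cut. Conversely, every cut gives such a factorisation. The other
cuts of $P\circ P'$ are precisely the cuts of $P$ and the cuts of $P'$ shifted by
$j-1$. This proves unique factorisation and both statements in
\eqref{eq:renewal}.
\end{proof}

\begin{lemma}\label{lemma:growth}
Let $d$ be the greatest common divisor of the numbers $n-1$ with $f(n)>0$. Then
$f(n)>0$ for all large $n\equiv1\pmod d$. In this residue class, $f(n)^{1/n}$
tends to a limit $\rho\in(1,\infty]$. Moreover, $d$ is the greatest common
divisor of the coefficient sums of the elements of $\frakp$.
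\end{lemma}
\begin{proof}
The first assertion follows from \eqref{eq:renewal}. By Fekete's lemma the limit
exists and equals $\sup_{n\ge2}f(n)^{1/(n-1)}$.

Let $P$ have $n\ge2$ parts, with largest part $\gamma_1$. Both $P^2$ and
$P\circ\dots\circ P$ with $n+1$ factors have $n^2$ parts. Their largest parts are
$\gamma_1^2$ and $\gamma_1$. Thus $f(n^2)\ge2$ and $\rho>1$.

If $P$ has $n$ parts, then $P-1\in\frakp$ has coefficient sum $n-1$. Conversely,
let $E\in\frakp$ and choose $T\ge\delta E^+$ by Lemma~\ref{lemma:embedding}. Then
$T$ and $T-\delta E$ are both partitions, so $d$ divides the coefficient sum of
$E$.
\end{proof}

\section{The Exponential Bound}

Let $A\mapsto A^*$ be the involution of $\Z[\Gamma]$ induced by
$\gamma\mapsto\gamma^{-1}$. Positivity enters through the following identity. For
a nontrivial partition $P=\gamma_1+\dots+\gamma_n$ we have
\begin{equation}\label{eq:reciprocal}
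 \val\bigl((P-1)^*\bigr)=\sum_{i=1}^n\frac1{\gamma_i}-1
 =\sum_{i=2}^n\Bigl(\frac{\gamma_i}{\gamma_1}+\frac1{\gamma_i}\Bigr)>0.
\end{equation}

Summable functions on $\Gamma$ are multiplied by convolution, which extends the
product of $\Z[\Gamma]$.

\begin{lemma}\label{lemma:inverse}
Let $0\ne h\in\Z[\Gamma]$, let $K>r$ be an integer, and put $g=(h^*)^{K+2}$.
There is a function $w\colon\Gamma\to\R$ with
\[
 hw=g\qquad\text{and}\qquad w(\gamma)=O\bigl((1+\ell(\gamma))^{-K}\bigr).
\]
In particular, $w$ is summable.
\end{lemma}
\begin{proof}
View $h$ as a trigonometric polynomial on the $r$-dimensional torus. Then $h^*$
is its complex conjugate $\bar h$. Let $Z$ be the zero set of $h$. Put
$\psi=\bar h^{K+2}/h$ outside $Z$, and $\psi=0$ on $Z$.

Outside $Z$, a partial derivative of $\psi$ of order $j\le K$ is a finite sum of
terms $u\,\bar h^{K+2-i}h^{-1-i'}$, where $u$ is a trigonometric polynomial and
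$i+i'\le j$. It is therefore $O(|h|^{K+1-j})$, and it extends continuously by $0$
on $Z$. For $j<K$ it is $O(\dist(\cdot,Z)^2)$, so this extension is
differentiable on $Z$ with derivative $0$. Hence $\psi$ is of class $C^K$.

Let $w$ be the sequence of Fourier coefficients of $\psi$. It has the stated
decay. It is real because $\psi(-\theta)=\overline{\psi(\theta)}$. Finally,
$h\psi=\bar h^{K+2}$ gives $hw=g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:upper}]
We may assume that a nontrivial partition exists. Let $\frakp=(h)$. Since $h$
divides $P-1$ for every partition $P$, identity \eqref{eq:reciprocal} shows that
\begin{equation}\label{eq:nonreciprocal}
 \val(h^*)\ne0.
\end{equation}
Take $g$ and $w$ from Lemma~\ref{lemma:inverse} with $K=r+1$. Choose $s\ge1$ such
that $\ell(\gamma)\le s$ on $\supp h\cup\supp g$.

Let $P$ be a partition with $n$ parts, and write $E=P-1=hQ$. Put
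\[
 H=gQ=whQ=wE.
\]
The first expression shows that $H$ has integer coefficients. The last shows that
$\|H\|\le(n+1)\|w\|$. Therefore the set
\[
 S=\{1\}\cup\supp P\cup\supp H
\]
has $O(n)$ elements.

Join two elements of $\Gamma$ by an edge if their distance is at most $2s$. We
claim that $S$ is connected. Otherwise, let $S_0$ be a component that does not
contain $1$, and let $H_0$ and $E_0$ be the restrictions of $H$ and $E$ to $S_0$.
From $hH=gE$ we get
\[
 hH_0-gE_0=g(E-E_0)-h(H-H_0).
\]
The left side is supported within distance $s$ of $S_0$, and the right side
within distance $s$ of $S\setminus S_0$. These two regions are disjoint, so
$hH_0=gE_0$.

Now apply $\val$. By \eqref{eq:nonreciprocal} we obtain $\val E_0=0$. But $E_0$
is the restriction of $P$ to $S_0$, so $E_0\ge0$. Hence $E_0=0$, and then
$H_0=0$. This contradicts $S_0\ne\emptyset$ and proves the claim.

It follows that $\ell(\gamma)\le2s|S|=O(n)$ for every part $\gamma$. Moreover,
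$S$ is the vertex set of a walk of length at most $2|S|$ that starts at $1$. The
graph has bounded degree, so there are $e^{O(n)}$ possibilities for $S$. Each of
them carries at most $2^{|S|+n}$ multisets of size $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:codes}]
Choose algebraically independent $p_1,\dots,p_{t-1}>0$ with
$p_t:=1-p_1-\dots-p_{t-1}>0$. The numbers $p_1,\dots,p_t$ are multiplicatively
independent. They generate a group with $r=t$ and $\tau=t-1$.

For a finite maximal code, the weights of the words add up to $1$ under every
positive probability distribution on the letters \cite[Theorem~2.5.16]{BPR}. So
the weights with respect to $p_1,\dots,p_t$ form a partition. This partition
determines the commutative class of the code, and Theorem~\ref{theorem:upper}
applies.
\end{proof}

\section{Asymptotics}

In this section $\Gamma\ne\{1\}$ is reduced and $r=\tau+1$. By
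Theorem~\ref{theorem:upper} and Lemma~\ref{lemma:growth}, we have
$f(n)=\rho^{n+o(n)}$ for $n\equiv1\pmod d$, with $1<\rho<\infty$.

We use Pringsheim's theorem: a power series with non-negative coefficients and
finite positive radius of convergence is singular at the positive point of its
circle of convergence \cite[Theorem~IV.6]{FS}.

\begin{lemma}\label{lemma:pole}
If $F$ is meromorphic at $1/\rho$, then the radius of convergence of $\Phi$
exceeds $1/\rho$, and $\Phi(1/\rho)=1$.
\end{lemma}
\begin{proof}
By Pringsheim's theorem, $1/\rho$ is a pole of $F$. So $\Phi=1-1/F$ is analytic
at $1/\rho$, with value $1$. Since $\varphi_k\le f(k+1)$, the radius of
convergence of $\Phi$ is at least $1/\rho$. Pringsheim's theorem excludes
equality.
\end{proof}

\subsection{Cyclic groups}

\begin{proof}[Proof of Theorem~\ref{theorem:main}(a)]
Write $\Gamma=\langle x\rangle$ with $x<1$, and identify $\Z[\Gamma]$ with the
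Laurent polynomials in $x$. Let $h=h_0+\dots+h_Dx^D$ generate $\frakp$, where
$h_0h_D\ne0$. For a nontrivial partition $P$, the polynomial $P-1=hQ$ has
constant term $-1$. We may thus normalise $h_0=-1$. Then $Q=\sum_{i\ge0}Q_ix^i$
with $Q_0=1$.

The polynomial $h$ has no root on the unit circle. Indeed, such a root would also
be a root of $h^*$. Then the irreducible polynomial $h$ would divide $h^*$,
contrary to \eqref{eq:nonreciprocal}. Hence $1/h$ has an absolutely convergent
Fourier series, and
\begin{equation}\label{eq:hyperbolic}
 \|Y\|=O(\|hY\|)\qquad\text{for all }Y\in\Z[\Gamma].
\end{equation}

Consider the directed graph on $\Z^D$ that has an edge of weight $a$ from
$(y_1,\dots,y_D)$ to $(y_2,\dots,y_{D+1})$ whenever
\[
 a=h_0y_{D+1}+h_1y_D+\dots+h_Dy_1\ge0.
\]
An edge is determined by its initial vertex and its weight. A nontrivial
partition $P=1+hQ$ gives the walk through the vertices $(Q_{i-D+1},\dots,Q_i)$,
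$i\ge0$. It starts at $e=(0,\dots,0,1)$, and its weights are the coefficients of
$x,x^2,\dots$ in $P$. Once this walk reaches $0$, the parts read so far have sum
$1$, so there are no further parts. Conversely, each walk from $e$ to $0$ defines
a polynomial $Q$ for which $1+hQ$ is a partition. Thus, for $n\ge2$, the number
$f(n)$ counts the walks of total weight $n$ that start at $e$ and stop on their
first visit to $0$.

Let $K\ge1$ be an integer and $\Omega=\{-K,\dots,K\}^D$. An \emph{excursion} is a
walk of positive length from $\Omega\setminus\{0\}$ to $\Omega$ whose inner
vertices lie outside $\Omega$. Take an excursion of length $L$ and weight $k$,
with successive entries $y_1,\dots,y_{L+D}$, and put $Y=\sum_iy_ix^i$. The
coefficients of $hY$ are the $L$ weights, together with $2D$ boundary
coefficients. The latter involve only the first or the last vertex. Hence
\eqref{eq:hyperbolic} gives $\|Y\|=O(k+K)$. Every inner vertex has an entry of
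modulus greater than $K$, and each $y_i$ occurs in at most $D$ vertices.
Therefore
\begin{equation}\label{eq:length}
 L\le C_1(k/K+1),
\end{equation}
where $C_1$ depends only on $h$.

Fix $0<\sigma<\sigma'<1$. There are at most $(\sigma')^{-k}(1-\sigma')^{-L}$
sequences of $L$ non-negative integers with sum $k$. Choose $K$ so large that
$(1-\sigma')^{-C_1/K}\sigma/\sigma'<1$. By \eqref{eq:length}, the generating
function of the excursions, counted by weight, converges for $|q|\le\sigma$.

Let the matrix $M(q)$ count the excursions between vertices of
$\Omega\setminus\{0\}$. Let the vector $b(q)$ count those that end at $0$. The
matrix $M(0)$ is nilpotent. For otherwise there would be a closed walk of weight
zero through a nonzero vertex. This is a nonzero periodic solution of a linear
recurrence, which would force $h$ to vanish at a root of unity. Cutting walks
into excursions, we obtain
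\[
 q\bigl(F(q)-1\bigr)=\bigl((I-M(q))^{-1}b(q)\bigr)_e,\qquad \det(I-M(0))=1.
\]
The matrix is finite, so $F$ is meromorphic for $|q|<\sigma$. As $\sigma<1$ was
arbitrary, $F$ is meromorphic in the unit disc.

By Lemma~\ref{lemma:pole}, the series $\Phi$ converges beyond $1/\rho$, and
$\Phi(1/\rho)=1$. Its coefficients are non-negative, and its exponents have
greatest common divisor $d$. So the only zeros of $1-\Phi$ in $|q|\le1/\rho$ are
the $d$ points with $(\rho q)^d=1$, and they are simple. The residue theorem now
gives \eqref{eq:pure} with $C=d/\Phi'(1/\rho)$.
\end{proof}

\subsection{Groups of higher rank}
For $r\ge2$ there is room for two long partitions side by side. This produces
many irreducible partitions.

\begin{proof}[Proof of Theorem~\ref{theorem:main}(b)]
By Lemma~\ref{lemma:pole}, it suffices to show that the radius of convergence of
$\Phi$ is at most $1/\rho$.

Fix a large multiple $b$ of $d$, and put $L=C_0(2b+2)$ with $C_0$ from
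Theorem~\ref{theorem:upper}. By that theorem there is a set $\mathcal B$ of
\[
 N\ge f(b+1)/(2L+1)^r
\]
partitions with $b+1$ parts, all having the same smallest part $\lambda<1$. Since
$r\ge2$, there is $\eta\in\Gamma$ with
\begin{equation}\label{eq:eta}
 \ell(\eta\lambda^i)>2L\qquad\text{for all }i\in\Z.
\end{equation}
After multiplying $\eta$ by a power of $\lambda$, we may assume that
$\lambda<\eta\le1$. By Lemma~\ref{lemma:embedding}, fix a partition
$T\ge\delta(1+\eta)$.

Let $J\ge1$. Take two chains $U=B_1\circ\dots\circ B_J$ and
$U'=B'_1\circ\dots\circ B'_J$ with factors in $\mathcal B$, and form
\[
 \Pi=T-\delta-\delta\eta+\delta U+\delta\eta U'.
\]
This is a partition with $n=\|T\|+2Jb$ parts. In decreasing order, $U$ consists
of the blocks $\lambda^{i-1}(B_i-\lambda)$ for $i<J$, followed by the block
$\lambda^{J-1}B_J$. All its parts lie within distance $L$ of a power of
$\lambda$. The same holds for $U'$. By \eqref{eq:eta}, the supports of $U$ and
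$\eta U'$ lie in two fixed disjoint regions. Hence $\Pi$ determines $U$ and $U'$,
and we obtain $N^{2J}$ different partitions.

The parts in the $i$th block are at most $\lambda^{i-1}$. So there is a $j_0$,
independent of $J$, such that at most $j_0$ parts of $\Pi$ are at least as large
as the smallest part of $T$. We claim that $\Pi$ has no cut $j$ with $j_0<j<n-b$.

For such a $j$, the parts $\gamma_j,\dots,\gamma_n$ consist of a final segment of
$\delta U$ and a final segment of $\delta\eta U'$. Suppose one of these segments
were empty. Then all the parts $\gamma_j,\dots,\gamma_n$ would be at most
$\delta\lambda^J$. As $\eta>\lambda$, they would all belong to the last block of
the other chain. This is impossible, because there are more than $b+1$ of them.
So both segments are nonempty.

A final segment of $U$ that begins in the $i$th block has the same sum as a final
segment of $\lambda^{i-1}B_i$, and the latter contains $\lambda^i$. The same
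applies to $U'$. Thus $s_j$ is a sum of at most $2b+2$ elements of $\Gamma$, two
of which are $\delta\lambda^i$ and $\delta\eta\lambda^{i'}$ for some $i$ and
$i'$. If $s_j$ belonged to $\Gamma$, division by $s_j$ would give a partition
with at most $2b+2$ parts. Theorem~\ref{theorem:upper} would then yield
$\ell(\eta\lambda^{i'-i})\le2L$, contrary to \eqref{eq:eta}. This proves the
claim.

For large $J$, Lemma~\ref{lemma:free} therefore gives $\Pi=P\circ I\circ P'$,
where $I$ is irreducible and the numbers of parts of $P$ and $P'$ are bounded
independently of $J$. There are only boundedly many such pairs $P,P'$. Hence
$\varphi_k\gg N^{2J}$ for some $k=2Jb+O(1)$. Letting $J\to\infty$, we get
$\limsup_k\varphi_k^{1/k}\ge N^{1/b}$. As $b\to\infty$, the lower bound for $N$
shows that $\limsup_k\varphi_k^{1/k}\ge\rho$, as required.

Finally, a formula \eqref{eq:pure} would make $F$ meromorphic at $1/\rho$.
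\end{proof}

\section{Superexponential Growth}

Now let $\Gamma$ be reduced with $r\ge\tau+2$. For a large integer $R$, let
\[
 B_R=\{\gamma\in\Gamma:\ell(\gamma)\le R\}.
\]
Implied constants may depend on $\Gamma$ and on fixed choices, but not on $R$.

We shall complete every subset of $B_R$ of a suitable size $m=o(R^r)$, after
scaling, to a partition with only $O(m)$ parts. For this we first rewrite its sum
using much fewer terms. We then build an economical partition that contains those
terms, and exchange them.

\begin{lemma}\label{lemma:skeleton}
There is a set $D\subseteq B_R$ with $|D|=O(R^{\tau+1})$ such that every element
of $B_R$ is, as a real number, a linear combination of $D$ with coefficients in
$\{-1,0,1\}$.
\end{lemma}
\begin{proof}
Let $z_1,\dots,z_\tau$ be a transcendence basis of $\Q(\Gamma)$. Fix a basis of
$\Q(\Gamma)$ over $\Q(z_1,\dots,z_\tau)$ that contains $1$. Choose
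$0\ne\Delta\in\Z[z_1,\dots,z_\tau]$ such that multiplication by each
$\Delta x_i^{\pm1}$ is given by a matrix over $\Z[z_1,\dots,z_\tau]$.

For $\gamma\in B_R$, the coordinates of $\Delta^{rR}\gamma$ are then integer
polynomials of degree $O(R)$ with coefficients of size $e^{O(R)}$. The same is
true for sums over subsets of $B_R$. Such a polynomial has $O(R^\tau)$
coefficients. So $B_R$ has at most $\exp(O(R^{\tau+1}))$ different subset sums.

Let $D\subseteq B_R$ be maximal with all its subset sums distinct. Then
$|D|=O(R^{\tau+1})$. If $\gamma\in B_R\setminus D$, then two different subsets of
$D\cup\{\gamma\}$ have the same sum. Exactly one of them contains $\gamma$, and
this gives the required combination.
\end{proof}

\begin{lemma}\label{lemma:routing}
For large $R$ there is $\delta_R\in\Gamma$ with the following property. For every
nonempty multiset $A$ supported in $B_{2R}$ with $\|A\|\le R^r$, there is a
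partition $T\ge\delta_RA$ with
\[
 \|T\|=O\bigl(R^{r-1/3}+R^{2/3}\|A\|\bigr).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:embedding}, fix $\delta$ and a partition
$P_1\ge2\delta\sum_{\ell(e)\le1}e$. We first prove a cruder statement.
\begin{quote}
$(*)$ Let $A'$ be a nonempty multiset supported in $B_s$, and let
$k\ge s+\lceil\log_2\|A'\|\rceil$ be an integer. Then some partition with at most
$1+k\|P_1\|\,\|A'\|$ parts contains $\delta^kA'$.
\end{quote}
Start from the trivial partition and mark its part. In each of $k$ rounds,
replace every marked part $\gamma$ by $\gamma P_1$, and pass its mark to one or
two of the new parts $\gamma\delta e$ with $\ell(e)\le1$. In the first
$\lceil\log_2\|A'\|\rceil$ rounds, take $e=1$ and raise the number of marks to
exactly $\|A'\|$. Then assign one mark to each member $\alpha$ of $A'$. In the
remaining rounds, of which there are at least $s$, choose for this mark factors
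$e$ whose product is $\alpha$. Each round needs at most $\|A'\|$ replacements.
This proves $(*)$.

Now put $s=\lceil R^{2/3}\rceil$. Cover $B_{2R}$ by $O(R^{r/3})$ translates of
$B_s$ with centres in $B_{2R}$. Accordingly, write $A=\sum_i\xi_iA_i$, where the
$\xi_i$ are distinct centres and each $A_i$ is a nonempty multiset supported in
$B_s$.

Apply $(*)$ to $\sum_i\xi_i$ with $k=3R$. This gives a partition with
$O(R^{1+r/3})$ parts that contains every $\delta^{3R}\xi_i$. Apply $(*)$ to each
$A_i$ with $k=2s$, and call the resulting partition $T_i$. Replace
$\delta^{3R}\xi_i$ by $\delta^{3R}\xi_iT_i$, for every $i$. This adds $O(s\|A\|)$
parts, and the result contains $\delta^{3R+2s}A$. Since $r\ge2$, we have
$1+r/3\le r-1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}(c)]
Fix a nontrivial partition $P$ and put $h=P-1\in\frakp$. Take $g$ and $w$ from
Lemma~\ref{lemma:inverse} with $K=12r^2$. The right side of \eqref{eq:reciprocal}
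is a nonempty sum of elements of $\Gamma$. Raising it to the power $K+2$, we
obtain a nonempty multiset $G$ with $\val G=\val g$. Fix $\gamma_0\in\supp G$.

Put $m=\lfloor R^{r-1/6}\rfloor$, and let $X$ be any subset of $B_R$ with $m$
elements. Take $D$ from Lemma~\ref{lemma:skeleton}. Since $r\ge\tau+2$, we have
$|D|=O(R^{r-1})$. There is $X'\in\Z[\Gamma]$, supported in $D$, with
\[
 \val X'=\val X\qquad\text{and}\qquad\|X'\|\le m|D|\le R^{2r}.
\]

Next we reduce the size of the coefficients. The real function $y=wX'$ satisfies
\[
 y(\gamma)=O\bigl(R^{2r}(1+\dist(\gamma,D))^{-12r^2}\bigr).
\]
Let $Q$ arise from $y$ by rounding each value to a nearest integer. Then $Q$ is
supported within distance $O(R^{1/(6r)})$ of $D$. Put
\[
 E=gX'-hQ=h(y-Q)\in\Z[\Gamma].
\]
The first expression shows that $E$ is also supported within distance
$O(R^{1/(6r)})$ of $D$, and that $\val E=\val(GX)>0$. The second shows that its
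coefficients have modulus at most $\|h\|/2$. Hence $E^+\ne0$,
$\supp E\subseteq B_{2R}$, and
\[
 \|E\|=O\bigl(|D|\,R^{1/6}\bigr)=O\bigl(R^{r-5/6}\bigr).
\]

Lemma~\ref{lemma:routing} provides a partition $T\ge\delta_RE^+$ with
$\|T\|=O(R^{r-1/6})=O(m)$. Now
\[
 \Pi=(T-\delta_RE)+\delta_RGX
\]
has non-negative coefficients and value $1$. It is a partition with at most
$C_2m$ parts, where $C_2$ is a constant, and it contains $\delta_R\gamma_0X$.

The factor $\delta_R\gamma_0$ does not depend on $X$. A partition with at most
$C_2m$ parts has at most $2^{C_2m}$ sub-multisets, so it arises from at most that
many sets $X$. The number of sets $X$ is
\[
 \binom{|B_R|}{m}\ge\Bigl(\frac{R^r}{m}\Bigr)^m\ge R^{m/6}.
\]
For large $R$ there is therefore some $n'\le C_2m$ with
\[
 f(n')\ge\frac{R^{m/6}}{C_2m\,2^{C_2m}}\ge R^{m/7}.
\]

Finally, let $n\equiv1\pmod d$ be large, and choose $R$ maximal with
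$C_2m\le n/2$. Then $m\gg n$ and $R\gg n^{1/r}$. The number $n-n'$ is a large
multiple of $d$, so $f(n-n'+1)\ge1$ by Lemma~\ref{lemma:growth}. Now
\eqref{eq:renewal} gives
\[
 f(n)\ge f(n')\ge R^{m/7}\ge n^{cn}
\]
for a suitable $c>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
The partition $x+(1-x)=1$ shows that $\Gamma$ is reduced. Its rank is $1$ if
$\log x/\log(1-x)$ is rational, in which case $x$ is algebraic. Otherwise its
rank is $2$. We have $\tau=1$ for transcendental $x$ and $\tau=0$ for algebraic
$x$. Now apply Theorem~\ref{theorem:main}.
\end{proof}

\end{document}
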